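# Sharp scaling of the basin size in optimization based state and parameter estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimization based estimation recovers the true states and parameters only from initial guesses in the basin of the true solution. The size of this basin has been measured by sampling. Here we derive its scaling for small time steps $\Delta t$. We treat the Levenberg–Marquardt algorithm for the Lorenz-96 model in any dimension $D\ge4$, with unknown forcing and noisy data that may consist of a single variable. For guesses drawn uniformly from a box of half-width $R$, the relevant quantity is $\sigma^2=R^2\Delta t/3$. If the box is centred on a locally observable true trajectory, the failure probability is at most $Ce^{-c/\sigma^2}$. Guess errors of any size $o(\Delta t^{-1/2})$ are therefore tolerated, and this order is optimal whenever the cost function has a second nondegenerate minimum. For an arbitrary centre we obtain the exponential rates of success and failure from a variational formula. A box of fixed width behaves like its centre, whereas a box of width proportional to $\Delta t^{-1/2}$ keeps a positive success rate as $\Delta t\to0$.

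> Fitting a chaotic model to a time series requires a first guess for every variable at every time step. Simulations show that very large random errors in this guess can be harmless, while a smooth and plausible guess often leads to a wrong result. We explain why the random errors do no harm. The first, strongly damped steps of the optimizer act like a heat flow along the time axis and average them out. This tells us how much randomness the algorithm tolerates, and how much is needed before repeated random starts explore different minima.

## I. Introduction

Unmeasured variables and parameters of a dynamical model are often estimated by minimizing a cost function that penalizes both data misfit and model error (weak-constraint 4D-Var). Because of local minima, the outcome depends on the initial guess. Following Menck et al. [1], Schumann-Bischoff et al. [2] defined the basin size as the fraction $S$ of random guesses from which the Levenberg–Marquardt algorithm reaches the true solution. For the 9-dimensional Lorenz-96 model with $\Delta t=0.01$ they compared three methods numerically:

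1. Independent samples from $[-9,14]$ succeeded in at most 0.2% of the runs with one observable, and in 0.6% to 99.4% with three.
2. Other exact solutions of the model mostly failed.
3. The true trajectory plus independent errors from $[-15,15]$ nearly always succeeded, although these errors exceed the oscillation amplitude.

Annealing [3] and stochastic searches over paths [4] have been proposed to improve the exploration. The convergence theorems that we know of are of two kinds. Global results give convergence to stationary points without saying which [5,6]. Local results identify the limit but need an accurate start. Abedini and Dubinkina [7] analyse Gauss–Newton iterations for the weak-constraint problem under a bound on the initial error. For the strong-constraint problem with known parameters and dense noisy data, Paulin et al. [8] prove local convergence of Newton's method and construct a suitable starting point from the data. Mesh independence of Newton's method [9] is likewise a local statement. None of these results covers guesses as large and rough as those of methods 1 and 3.

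In this article we prove the following for small $\Delta t$ and boxes of half-width $R$.

- (a) Method 3 fails with probability at most $C\exp(-c/(R^2\Delta t))$, so $R$ may grow without bound as long as $R=o(\Delta t^{-1/2})$. If a second nondegenerate minimum exists, a lower bound of the same form holds (Corollary 1).
- (b) For fixed $R$, the success rate of method 1 is exponentially close to 0 or 1, unless the run from the centre of the box passes close to a basin boundary. Taking $R$ to be a small multiple of $\Delta t^{-1/2}$ gives a success rate bounded below independently of $\Delta t$, for any centre (Corollary 2).
- (c) The exponential rates of success and failure, including their constants, are given by squared $L^2$ distances from the centre to the basin and to its complement (Theorem 2).

The technique comes from the study of nonlinear heat equations with random initial data [12–14]. There one subtracts the linear evolution and controls the first nonlinear term probabilistically, since its size cannot be inferred from the regularity of the data alone [15]. We carry this out for an adaptive, discrete optimizer with an unknown parameter. For (c) we use exponential approximation and a change of measure, as is standard in large deviation theory [16,17].

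Sections II and III introduce the model and its local observability. Section IV describes the algorithm, and Sec. V determines the basin size. Section VI discusses the results. Longer calculations are given in the appendices.

## II. The Lorenz-96 model and the time series

For $D\ge4$ and cyclic indices, the Lorenz-96 model [18] is

$$\dot x=F(x,p)=Q(x)-x+p\mathbf 1,\qquad Q_j(x)=x_{j-1}(x_{j+1}-x_{j-2}).\tag{1}$$

Solutions exist for all $t\ge0$ because $x\cdot Q(x)=0$. The Jacobian $Q'(x)$ is linear in $x$, with $Q'(x)x=2Q(x)$. It will matter that $Q_j$ does not depend on $x_j$.

Let $z(t)$, $0\le t\le T$, be the true trajectory, with parameter $\bar p$. We fix $T$ and write $h=\Delta t=T/N\le1$. The data are

$$\eta(n)=Hz(nh)+\nu(n),\qquad n=0,\dots,N,$$

where $H$ selects a nonempty set of variables. We measure the noise by

$$\bar\nu=\max_n\Big|h\sum_{n'\le n}\nu(n')\Big|.$$

For independent, identically distributed centred noise of fixed variance, Kolmogorov's inequality gives $\bar\nu=O(\sqrt h)$ in probability, and $h\sum|\eta(n)|^2$ stays bounded. The conditions imposed below on the data then hold with probability tending to one. From now on the data are fixed, and probabilities refer to the initial guess.

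For functions on the grid put

$$\langle f,g\rangle=h\sum_nf(n)\cdot g(n),\qquad \|f\|_q^q=h\sum_n|f(n)|^q,\qquad\|f\|=\|f\|_2 .$$

Let $\nabla f(n)=(f(n+1)-f(n))/h$ for $n<N$ and $\nabla f(N)=0$. Its adjoint is $\nabla^*$, and $\chi$ is the indicator of $n<N$. For the vector of unknowns $w=(x,p)$ we use

$$\|w\|_W^2=\|x\|^2+\|\nabla x\|^2+p^2,$$

which satisfies $\|x\|_\infty\le C\|w\|_W$.

We fix $M\ge1$ larger than $\|\eta\|$, than $\|(z,\bar p)\|_W+1$, and than the absolute value of every parameter guess $p_0$. Constants $c,C>0$ may depend on $D$, $T$, $M$ and the algorithm settings $a,\tau$ below. In statements about minima they may also depend on $z$ and on the number $\kappa$ in (6). They never depend on $h$ or $R$.

## III. Local observability from a single variable

We call $z$ *locally observable* if the only pair $(\zeta(\cdot),\vartheta)$ with

$$\dot\zeta=(Q'(z)-I)\zeta+\vartheta\mathbf 1,\qquad H\zeta\equiv0\ \text{ on }[0,T],\tag{2}$$

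is zero. This is the continuous-time form of the rank condition tested numerically in Ref. [2]. For known forcing and certain choices of $H$, such a condition was verified in Ref. [19]. The following auxiliary lemma shows that our results apply with one observable, in particular for $D=9$ and $\bar p=8.17$.

**Lemma 1.** *Let $\bar p>1$. If 3 divides $D$, let $\bar p$ be rational. Then, for Lebesgue almost every $z(0)$, the trajectory is locally observable from any single variable.*

*Proof.* Label the observed site 0. The linear map $\mathcal O:(\zeta(0),\vartheta)\mapsto\zeta_0(\cdot)\in L^2(0,T)$ has a Gram determinant that is analytic in $z(0)$. It suffices to find one $z(0)$ for which $\mathcal O$ is injective.

At $z\equiv\bar p\mathbf 1$ the solutions of the linearized equation are combinations of $\vartheta\mathbf 1$ and the modes

$$\zeta_j=e^{(\bar p s(\omega)-1)t}\omega^j,\qquad s(\omega)=\omega-\omega^{-2},\quad\omega^D=1 .$$

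We have

$$s(\omega)-s(\omega')=(\omega-\omega')\,(1+\omega^{-1}\omega'^{-2}+\omega^{-2}\omega'^{-1}).$$

The last factor vanishes only if its two nonconstant terms are the primitive cube roots of unity, which forces $\omega^3=\omega'^3=1$. Taking $\omega'=\bar\omega$ shows that the only possible real values of $s$ are $0$ and $-2$, so no exponent is zero. The kernel of $\mathcal O$ therefore corresponds to $\vartheta=0$ and $\zeta=e^{-t}\varphi$, with $\varphi$ of period 3 and $\varphi_0=0$. If $3\nmid D$, it is trivial.

Now let $3\mid D$. Put $\omega=e^{2\pi i/D}$, $s=s(\omega)$ and $b=\bar ps$, which is not real. For $z_j(0)=\bar p+\epsilon(\omega^j+\bar\omega^j)$, expand $\mathcal O=\mathcal O_0+\epsilon\mathcal O_1+O(\epsilon^2)$. Suppose that $\mathcal O$ has a kernel for all small $\epsilon$. A limit of unit kernel vectors then gives a real $\varphi\ne0$ as above, with $\mathcal O_1\varphi$ in the range of $\mathcal O_0$.

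The first-order correction to $\zeta_j$ is driven by $s\varphi_{j-1}\omega^je^{(b-2)t}$ and its conjugate. The exponent $b-2$ is not among those found above. Otherwise $1/\bar p=s-s(\omega')$ would be an algebraic integer, which a rational number in $(0,1)$ is not. The response thus contains $\psi_j\omega^je^{(b-2)t}$, where $\psi$ has period 3 and

$$(b-1)\psi_j-b\psi_{j+1}=s\varphi_{j-1}.$$

The range condition requires $\psi_0=0$, and these three equations then give $\varphi_1=-(1-1/b)^2\varphi_2$. Since $\operatorname{Re}(1/s)=1/(2+4\cos(2\pi/D))\le1/4$, the number $1-1/b$ has nonzero real and imaginary parts. Its square is not real, so $\varphi=0$, a contradiction. ∎

## IV. The estimation algorithm

### A. Cost function and iteration

With a fixed weight $a>0$ we minimize

$$\mathcal C(w)=\|r(w)\|^2=a\|Hx-\eta\|^2+\|u\|^2,\qquad u=\nabla x-\chi F(x,p).\tag{3}$$

These are the data and model terms of Ref. [2], discretized with forward differences. We omit its additional penalties for oscillating solutions and for violated bounds.

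Let $J=r'(w)$ and $\mathcal L(\delta)=\|r(w)+J\delta\|^2$. The Levenberg–Marquardt step $\delta=(\delta x,\delta p)$ minimizes

$$\mathcal L(\delta)+\mu\,(\|\delta x\|^2+h\,\delta p^2).\tag{4}$$

The bracket is $h$ times the squared Euclidean norm of $\delta$. The gain ratio is

$$\rho=\frac{\mathcal C(w)-\mathcal C(w+\delta)}{\mathcal C(w)-\mathcal L(\delta)},$$

with $\rho=1$ if $\delta=0$. We use Marquardt's rule [20]. The step is accepted if $\rho>0$. The damping $\mu$ is divided by 3 if $\rho>3/4$, doubled if $\rho<1/4$, and otherwise kept. It starts at $\mu_1=\tau/h^2$ with fixed $\tau>0$. This is the customary scale, that of the largest diagonal entry of the Gauss–Newton matrix.

Let $v$ be the linearized model error at $w+\delta$. The actual model error is $v-\chi Q(\delta x)$. Comparison with $\delta=0$ in (4) gives $\mathcal C(w)-\mathcal L(\delta)\ge\mu\|\delta x\|^2$. Hence

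$$|\rho-1|\le C\,(\|v\|_\infty+\|\delta x\|_\infty^2)/\mu.\tag{5}$$

### B. Regular minima

A stationary point $w^\circ$ with $\|w^\circ\|_W\le M$ is a *regular minimum* if, for all $\delta$,

$$\|J(w^\circ)\delta\|^2\ge\kappa\|\delta\|_W^2,\qquad\mathcal C''(w^\circ)[\delta,\delta]\ge\kappa\|\delta\|_W^2,\tag{6}$$

with $\kappa>0$ independent of $h$. The next lemma is a version of the classical capture argument [21].

**Lemma 2.** *There is $\varepsilon_0\in(0,1]$ such that the algorithm converges to a regular minimum $w^\circ$ from every $w$ with $\|w-w^\circ\|_W\le\varepsilon_0$, whatever the current damping.*

*Proof.* The residual $r$ is a quadratic polynomial whose coefficients are bounded from $\|\cdot\|_W$ to $\|\cdot\|$, uniformly in $h$. So (6) persists, with $\kappa/2$, on a ball of fixed radius. On this ball $\mathcal C(w)-\mathcal C(w^\circ)$ is comparable to $\|w-w^\circ\|_W^2$.

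The normal equations give $\|J\delta\|^2\le|\mathcal C'(w)\delta|/2$, and so $\|\delta\|_W\le C\|w-w^\circ\|_W$. The cost never increases. By induction, all iterates and trial points stay within $C\varepsilon_0$ of $w^\circ$, and hence in the ball if $\varepsilon_0$ is small.

Now fix $h$. By (5), $\mu$ stays bounded, so $\rho\ge1/4$ infinitely often. Along these steps $\mathcal C(w)-\mathcal L(\delta)\to0$. For bounded $\mu$ this quantity dominates a multiple of $|\mathcal C'(w)|^2$. A subsequence therefore tends to $w^\circ$, and monotonicity of the cost gives convergence of the whole sequence. ∎

**Lemma 3.** *If $z$ is locally observable and $h+\bar\nu$ is small, there is a regular minimum $w_*=(x_*,p_*)$ with $\|w_*-(z,\bar p)\|_W\le C(h+\bar\nu)$.*

*Proof.* First, $\|J(z,\bar p)\delta\|\ge c\|\delta\|_W$ for small $h$. Otherwise there are $h\to0$ and unit vectors $\delta$ with $\|J\delta\|\to0$. Along a subsequence, the piecewise linear interpolants of $\delta x$ converge uniformly and $\delta p$ converges. Since

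$$\nabla\delta x=\chi\big[(Q'(z)-I)\delta x+\delta p\mathbf 1\big]+o(1)\quad\text{in }L^2,$$

the derivatives converge too. The limit is a nonzero solution of (2), a contradiction.

At $(z,\bar p)$ we have $\|u\|_\infty\le Ch$. Thus $\mathcal C''[\delta,\delta]=2\|J\delta\|^2-4\langle u,Q(\delta x)\rangle\ge c\|\delta\|_W^2$, and both bounds persist on a ball of fixed radius. Summation by parts gives $|\langle\nu,H\delta x\rangle|\le C\bar\nu\|\delta\|_W$, so the derivative of $\mathcal C$ at $(z,\bar p)$ has norm at most $C(h+\bar\nu)$. Uniform convexity on the ball yields $w_*$. ∎

A run is *successful* if it converges to $w_*$.

## V. The basin size for small time steps

### A. Initial guesses from a box

We start from $(m+\xi,p_0)$. The centre $m$ is a grid function with $\|m\|\le M$, and the $D(N+1)$ entries of $\xi$ are independent and uniform on $[-R,R]$. The guess $p_0\in[-M,M]$ may be random. Let $S$ be the probability of success, and put

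$$\sigma^2=R^2h/3.\tag{7}$$

Method 1 of Ref. [2] has $m\equiv2.5\cdot\mathbf 1$ and $R=11.5$. Method 3 has $m=z$ and $R=15$.

### B. Damping as smoothing

As long as $\rho>3/4$, step $k$ uses the damping $\ell_k^{-2}$, where $\ell_k=3^{(k-1)/2}h/\sqrt\tau$. Keeping only $\|\nabla x\|^2$ in the cost, this step would apply the operator $U_k=U(\ell_k)$, where

$$U(\ell)=(I+\ell^2\nabla^*\nabla)^{-1}$$

averages over times of order $\ell$. Given $\ell_*\le\min(1,T)$, let $K$ be the last index with $\ell_K\le\ell_*$. We take $h$ small enough that $K\ge1$. Note that $K=O(\log(1/h))$.

For sequences $f=(f^k)_{k\le K}$ of grid functions define

$$|f^k|_k=\|f^k\|_\infty+\ell_k\|\nabla f^k\|_\infty,\qquad [f]_\gamma=\max_k\ell_k^\gamma\|f^k\|_\infty,\qquad[\![f]\!]_\gamma=\max_k\ell_k^\gamma|f^k|_k,$$

$$(\mathcal If)^k=\sum_{j=1}^k\ell_j^2\,U_k\cdots U_jf^j .$$

Put $P_k=U_k\cdots U_1$ and $P_0=I$. To a guess $g$ for the states we attach $Z(g)=(X,Y)$, indexed by $0\le k\le K$:

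$$X^k=P_kg,\qquad Y=\mathcal I\big(Q'(X^{k-1})^{\rm tr}\nabla X^k\big)_k,\qquad\|Z\|_Z=[\![X]\!]_{3/5}+[\![Y]\!]_{3/10}.\tag{8}$$

Here $X$ is the smoothed guess and $Y$ is its most singular nonlinear correction. The next two lemmas are proved in Appendices B and C. The first says that $Z$ controls the first $K$ steps. The second says that $Z$ is insensitive to independent errors.

**Lemma 4.** *For every $M_2$ there is $\ell_*>0$, independent of $h$, with the following property. If $\|Z(g)\|_Z\le M_2$, the first $K$ steps from $(g,p_0)$ all have $\rho>3/4$. For two such starting points, the $K$-th iterates satisfy*

$$\|w^K-w'^K\|_W\le C\big(\|Z(g)-Z(g')\|_Z+h^{3/5}|p_0-p_0'|\big).\tag{9}$$

**Lemma 5.** *Let $\|m\|,\|f\|\le3M$, and let $g=f+\xi$, where $\xi$ has independent centred entries bounded by $2R$, $R\ge0$. Let either $V=0$ and $\lambda=1$, or $V=U(\lambda)$ with $\ell_1\le\lambda\le\min(1,T)$. For $q\ge40$ and $s_q=\|f\|+\sigma\sqrt q$,*

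$$\big(\mathbb E\|Z(m+g)-Z(m+Vg)\|_Z^q\big)^{1/q}\le C\lambda^{1/20}s_q(1+s_q).\tag{10}$$

*The constant does not depend on $\ell_*$, $\lambda$ or $q$.*

### C. Collapse of the box

Taking $m=\xi=0$ and $V=0$ in (10) gives a bound $\|Z(f)\|_Z\le M_1$ for all $\|f\|\le3M$. We now fix $M_2=M_1+1$, and with it $\ell_*$ and $K$. For $\|g\|\le3M$, let $\Phi(g)$ be the $K$-th iterate from $(g,0)$.

**Theorem 1.** *Let $\|m\|\le3M$, let $\xi$ be as in Lemma 5, and let $Ch^{3/5}\le\varepsilon\le1$. With probability at least $1-Ce^{-c\varepsilon^2/\sigma^2}$, the first $K$ steps from $(m+\xi,p_0)$ have $\rho>3/4$ and*

$$\|w^K-\Phi(m)\|_W\le\varepsilon .$$

*Proof.* By Lemma 4 it suffices that $\|Z(m+\xi)-Z(m)\|_Z\le c_1\varepsilon$ for a suitable $c_1\le1$. Use (10) with $f=0$, $V=0$ and $q=c\varepsilon^2/\sigma^2$. For small $c$ its right side is at most $c_1\varepsilon/e$. Markov's inequality bounds the exceptional probability by $e^{-q}$. If $q<40$, the claim is trivial with $C=e^{40}$. ∎

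Thus most of the box is mapped into a ball of radius $O(\sigma+h^{3/5})$, and the parameter guess is forgotten.

### D. Exponential rates of success and failure

Let $\mathcal B$ be the set of points from which the algorithm, continued with damping $3^{-K}\mu_1$, converges to $w_*$. We treat success and failure together. Let $(\mathcal A,\Pi)$ stand for either $(\mathcal B,S)$ or $(\mathcal B^c,1-S)$. With distances in $\|\cdot\|_W$ and infima over $\|f\|\le2M$, define

$$d_\varepsilon^-=\min\Big(2M,\ \inf\{\|f\|:\operatorname{dist}(\Phi(m+f),\mathcal A)\le\varepsilon\}\Big),$$

$$d_\varepsilon^+=\inf\{\|f\|:\operatorname{dist}(\Phi(m+f),\mathcal A^c)\ge\varepsilon\},$$

where $\inf\emptyset=\infty$. Both measure how far the centre must be moved in $L^2$ to produce the outcome $\mathcal A$. The first allows a tolerance $\varepsilon$ and the second demands a margin $\varepsilon$. They correspond to the closure and the interior in a large deviation principle.

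**Theorem 2.** *For every $\varepsilon\in(0,1]$ there are $\sigma_0,R_0>0$ such that, for $\sigma\le\sigma_0$, $R\ge R_0$ and every centre with $\|m\|\le M$,*

$$(d_\varepsilon^-)^2-\varepsilon\ \le\ -2\sigma^2\ln\Pi\ \le\ (d_\varepsilon^+)^2+\varepsilon.\tag{11}$$

In particular, suppose that both distances tend to the same $d$ as $h\to0$ and then $\varepsilon\to0$. Then, for $1\ll R\ll\Delta t^{-1/2}$,

$$\Pi=\exp\Big(-\frac{3d^2+o(1)}{2R^2\Delta t}\Big).$$

*Proof.* Since $h=3\sigma^2/R^2$, we may take $h$ as small as needed.

*Left inequality.* Choose $\varepsilon'\le1$ so that (9) is at most $\varepsilon$ whenever the $Z$-distance is at most $\varepsilon'$ and $h$ is small. Use (10) with $f=0$, $V=U(\lambda)$ and $q=2M^2/\sigma^2$. Fix $\lambda$ so small that its right side is at most $\varepsilon'/e$. Then

$$\Pr\big(\|Z(m+\xi)-Z(m+V\xi)\|_Z>\varepsilon'\big)\le e^{-(2M)^2/(2\sigma^2)}.\tag{12}$$

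Suppose that this event does not occur and that $\|V\xi\|<d_\varepsilon^-$. Lemma 4 applies to $m+\xi$ and $m+V\xi$, and places $w^K$ within $\varepsilon$ of $\Phi(m+V\xi)$. By the definition of $d_\varepsilon^-$, we get $w^K\notin\mathcal A$.

To bound $\|V\xi\|$ we use Gaussian linearization as in Ref. [22]. Each entry of $\xi$ has moment generating function at most $e^{b^2R^2/6}$ at $b$. Write $e^{|y|^2/2}=\mathbb Ee^{\gamma\cdot y}$ with a standard Gaussian vector $\gamma$, and average over $\xi$ first. For $0<t<1$ this gives

$$\mathbb Ee^{t\|V\xi\|^2/(2\sigma^2)}\le\det(I-tV^2)^{-D/2}\le\exp\frac{3DT}{\lambda(1-t)}.$$

The last step uses $\operatorname{tr}V^2\le\operatorname{tr}V\le6T/\lambda$, from Appendix A. Together with (12), we obtain

$$\Pi\le C(\lambda,t)\,e^{-t(d_\varepsilon^-)^2/(2\sigma^2)} .$$

Take $t=1-\varepsilon/(8M^2)$ and then $\sigma_0$ small.

*Right inequality.* Assume $d_\varepsilon^+<\infty$, and choose an admissible $f$ with $\|f\|^2\le(d_\varepsilon^+)^2+\varepsilon/2$. Put $\tilde f=U(\lambda)f$. By (9) and (10) with $\xi=0$, we can fix $\lambda$, depending only on $\varepsilon$ and the constants, so that

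$$\|\Phi(m+\tilde f)-\Phi(m+f)\|_W\le\varepsilon/3 .$$

Moreover $\|\tilde f\|\le\|f\|$ and $\|\tilde f\|_\infty\le C\lambda^{-1/2}$.

For $R\ge3\|\tilde f\|_\infty$, let $\widetilde\Pr$ be the law under which the entries $\xi_i(n)$ are independent, with densities

$$\frac1{2R}\Big(1+\frac{3\tilde f_i(n)\,\xi_i(n)}{R^2}\Big)\quad\text{on }[-R,R].$$

Their mean is $\tilde f$, so Theorem 1 applies with centre $m+\tilde f$ and accuracy $\varepsilon/3$. Its event $E$ implies the outcome $\mathcal A$, and $\widetilde\Pr(E)\to1$ uniformly as $\sigma\to0$.

For $|y|\le1$, the even part of $(1+y)\ln(1+y)$ is at most $y^2(1+y^2)/2$. The relative entropy of $\widetilde\Pr$ with respect to $\Pr$ therefore satisfies

$$\mathcal H\le\frac{\|f\|^2}{2\sigma^2}\Big(1+\frac{9\|\tilde f\|_\infty^2}{R^2}\Big).$$

Restricting both laws to $\{E,E^c\}$ cannot increase the relative entropy. Hence

$$-\ln\Pi\le-\ln\Pr(E)\le(\mathcal H+\ln2)/\widetilde\Pr(E).$$

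This gives the claim for large $R_0$ and small $\sigma_0$. ∎

### E. Results for the three initialization methods

In this subsection $z$ is locally observable and $h+\bar\nu$ is small. A run started at a regular minimum $w^\circ=(x^\circ,p^\circ)$ does not move. By (9) and (10),

$$\|\Phi(m)-w^\circ\|_W\le C\big(\|m-x^\circ\|+h^{3/5}\big).\tag{13}$$

**Corollary 1 (samples around the true solution).** *There is $\varepsilon_1>0$ such that, if $\|m-z\|\le\varepsilon_1$, then for every $R>0$*

$$1-S\le Ce^{-c/\sigma^2}.\tag{14}$$

*If there is another regular minimum $(x',p')$, then for every $\varepsilon>0$, small $\sigma$ and large $R$,*

$$1-S\ge\exp\Big(-\frac{\|x'-m\|^2+\varepsilon}{2\sigma^2}\Big).\tag{15}$$

*Proof.* Lemma 3 and (13) give $\|\Phi(m)-w_*\|_W\le\varepsilon_0/2$. Theorem 1 with accuracy $\varepsilon_0/2$ and Lemma 2 give (14). By Lemma 2, the $\varepsilon_0$-ball about $(x',p')$ lies in $\mathcal B^c$. By (13), $f=x'-m$ is admissible in $d_\varepsilon^+$ for $\varepsilon\le\varepsilon_0/2$. Theorem 2 gives (15). ∎

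So $S\to1$ for every $R=o(\Delta t^{-1/2})$. If a second regular minimum exists, this fails for $R=\sigma\sqrt{3/\Delta t}$, however small the fixed number $\sigma>0$ is. Appendix D gives an explicit case with two regular minima, so the exponent $1/2$ cannot be improved in general.

**Corollary 2 (samples in an arbitrary box).** *Let $\|m\|\le M$.*

*(i) Let $Ch^{3/5}\le\varepsilon\le1$. If $\Phi(m)$ is farther than $\varepsilon$ from $\mathcal B$, then $S\le Ce^{-c\varepsilon^2/\sigma^2}$. If it is farther than $\varepsilon$ from $\mathcal B^c$, the same bound holds for $1-S$.*

*(ii) For every $\varepsilon>0$, small $\sigma$ and large $R$,*

$$S\ge\exp\Big(-\frac{\|x_*-m\|^2+\varepsilon}{2\sigma^2}\Big).\tag{16}$$

*Proof.* Part (i) is immediate from Theorem 1. For (ii), take $f=x_*-m$ in Theorem 2 and use (13) and Lemma 2. ∎

Suppose that the centre fails with a fixed margin. A box of fixed width then needs an expected number of restarts that is exponential in $1/\Delta t$, and every $R=o(\Delta t^{-1/2})$ gives $S\to0$. In contrast, the choice

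$$R=\sigma\sqrt{3/\Delta t},\qquad\sigma\text{ small and fixed},\tag{17}$$

reaches $w_*$ after an expected number of restarts that is bounded independently of $\Delta t$. The centre need not contain any information about $z$, and one observable suffices.

Finally, consider exact solutions as guesses. Suppose that their initial state and parameter are drawn from a fixed law that gives positive probability to every neighbourhood of $(z(0),\bar p)$. With a probability bounded below independently of $h$, the guess lies within $\varepsilon_1$ of $z$. It then succeeds, by (9), (13) and Lemma 2. Whenever the centre of the box fails with a fixed margin, the ranking of methods 1 and 2 observed in Ref. [2] is therefore reversed for small enough $\Delta t$.

## VI. Discussion and Conclusion

The high success rate found in Ref. [2] for errors of size 15 has a rigorous counterpart in every dimension, and the tolerated error grows like $\Delta t^{-1/2}$. This does not mean that the basin contains a large cube. A competing minimum at bounded distance rules that out. The basin nevertheless fills almost all of the volume of every cube of half-width $o(\Delta t^{-1/2})$ around the true trajectory. Basins whose volume lies far from the attractor are also known for oscillator networks [10,11].

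Basin sizes obtained by sampling a box thus depend on the discretization. The exponents in (11) involve $R$ and $\Delta t$ through $R^2\Delta t$, and this product should be reported with any measured rate. A box matched to the range of the attractor becomes too narrow as the grid is refined, and (17) gives the required widening.

The results have the following limits.

- They concern the cost (3), Marquardt's rule and a fixed window $T$.
- We have not evaluated the constants, and the bound (16) can be very small for long windows. The experiments of Ref. [2] have $\sigma\approx0.66$ and $\sigma\approx0.87$. We do not claim that these lie in the asymptotic regime.
- The two distances in (11) need not agree for an irregular basin boundary.
- Lemma 1 covers almost every initial state, which need not include every point of the attractor.
- For $D=9$, the existence of a second regular minimum is a hypothesis. It is used only for the lower bound (15) and the sharpness statements drawn from it.

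The dependence on $T$, and the limit of $S$ at fixed $\sigma$, remain open.

## Appendix A: The smoothing operators

Let $0<\ell\le T$ and $U=U(\ell)$. Extend grid functions evenly about $-1/2$ and $N+1/2$. Then $U$ is convolution on $\mathbb Z$ with a kernel

$$\mathsf k(n)=\mathsf k(0)\varrho^{|n|},\qquad0<\varrho<1,\qquad\sum_n\mathsf k(n)=1,\qquad\mathsf k(0)=(1+4\ell^2/h^2)^{-1/2}\le\frac h{2\ell}.$$

The matrices $U(\ell)$ are thus symmetric and stochastic, and they commute. They increase neither $\|f\|_\infty$ nor $\|\nabla f\|_\infty$.

By monotonicity, the sum of $\mathsf k$ over a residue class modulo $2(N+1)$ is at most $2\mathsf k(0)+1/(2N+2)$. Each entry of $U$ consists of two such sums, so it is at most $3h/\ell$.

Since $\sum|\nabla\mathsf k|=2\mathsf k(0)/h\le1/\ell$, the absolute row sums of $\ell\nabla U$ are at most 1. Its entries are at most $h/\ell$ in modulus, because

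$$\nabla Uf(n)=-\ell^{-2}h\sum_{n'\le n}(f-Uf)(n').$$

Hölder's inequality now gives

$$|U_kf|_k\le C\ell_k^{-1/q}\|f\|_q,\qquad1\le q\le\infty,\tag{A1}$$

and the same holds with any $\ell\le T$ in place of $\ell_k$.

Extend $\chi g$ oddly about $-1$ and $N$. Then $U\nabla^*g$ and $\nabla U\nabla^*g$ are its convolutions with the first and second differences of $\mathsf k$. These have absolute sums at most $1/\ell$ and $2/\ell^2$. Hence

$$|U_k\nabla^*g|_k\le3\ell_k^{-1}\|g\|_\infty.\tag{A2}$$

Finally, the spectral theorem for $\nabla^*\nabla$ gives

$$0\le U\le I,\qquad|\nabla U(\ell)|_{\rm op}\le\ell^{-1},\qquad|U(\ell)(I-U(\lambda))|_{\rm op}\le\lambda^2/\ell^2.\tag{A3}$$

## Appendix B: Proof of Lemma 4

Consider the sequence obtained by accepting $K$ steps with dampings $\ell_k^{-2}$, regardless of $\rho$. The linearized model error at step $k$ is $v^k=\nabla x^k-G^k$, where

$$G^k=\chi(\Gamma^k+p^k\mathbf 1),\qquad\Gamma^k=Q'(x^{k-1})x^k-Q(x^{k-1})-x^k .$$

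The normal equations of (4), which have a unique solution, read

$$x^k=U_kx^{k-1}+\ell_k^2U_k\Big[\nabla^*G^k+(Q'(x^{k-1})-I)^{\rm tr}v^k+aH^{\rm tr}(\eta-Hx^k)\Big],\tag{B1}$$

$$p^k=\theta_kp^{k-1}+(1-\theta_k)\tilde p^k,\qquad\theta_k=\frac h{h+DT\ell_k^2},\qquad\tilde p^k=\frac{\langle\mathbf 1,\nabla x^k-\chi\Gamma^k\rangle}{DT}.\tag{B2}$$

*The parameter.* Unroll (B2). For $j<k$, the weight of $\tilde p^j$ in $p^k$ is at most $(1-\theta_j)\theta_k\le\ell_j^2/\ell_k^2$. The weight of $p_0$ is at most $\theta_k\le\theta_k^{3/5}\le Ch^{3/5}\ell_k^{-6/5}$. The sum $\langle\mathbf 1,\nabla x^k\rangle$ telescopes to boundary values of $x^k$. Summing a geometric series, with maxima over $k\ge1$ for $p$ and $\Gamma$, we get

$$[p]_{6/5}\le C\big([x]_{3/5}+[\Gamma]_{6/5}+h^{3/5}|p_0|\big).\tag{B3}$$

From now on $p$ is regarded as the function of $x$ and $p_0$ defined by (B2).

*The states.* Put $y=x-X$. Then (B1) is equivalent to

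$$y=Y+\mathcal I(aH^{\rm tr}\eta)+\mathcal I\nabla^*G+\mathcal I\mathcal N,\tag{B4}$$

where

$$\mathcal N^k=Q'(y^{k-1})^{\rm tr}\nabla x^k+Q'(X^{k-1})^{\rm tr}\nabla y^k-\nabla x^k-(Q'(x^{k-1})-I)^{\rm tr}G^k-aH^{\rm tr}Hx^k .$$

In each term of $(\mathcal If)^k$ we may apply $U_k$ first, and the other factors do not increase $|\cdot|_k$. By (A1), (A2) and geometric summation,

$$|(\mathcal IH^{\rm tr}\eta)^k|_k\le C\|\eta\|,\qquad|(\mathcal I\nabla^*G)^k|_k\le C\ell_k^{-1/5}[G]_{6/5},\qquad|(\mathcal I\mathcal N)^k|_k\le C\ell_k^{1/10}[\mathcal N]_{19/10}.$$

The first two terms of (B4) therefore have total norm $[\![\cdot]\!]_{3/10}$ at most some $M_3$ independent of $\ell_*$. The others satisfy

$$[\![\mathcal I\nabla^*G+\mathcal I\mathcal N]\!]_{3/10}\le C\ell_*^{1/10}\big([G]_{6/5}+[\mathcal N]_{19/10}\big).\tag{B5}$$

On the ball $[\![y]\!]_{3/10}\le M_3+1$, each of the following quantities is bounded at step $k$ by $C\ell_k^{-\gamma}$.

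| Quantity | $y$ | $X,\ x$ | $\Gamma,\ p,\ G$ | $\nabla y$ | $\nabla x$ |
|---|---|---|---|---|---|
| $\gamma$ | $3/10$ | $3/5$ | $6/5$ | $13/10$ | $8/5$ |

Exponents add in products, and replacing $k$ by $k-1$ costs a constant. Thus $[G]_{6/5}$ and $[\mathcal N]_{19/10}$ are bounded independently of $\ell_*$. All terms are multilinear, and (B3) bounds a linear map. The same count for differences shows that $G$ and $\mathcal N$ are Lipschitz in $(y,X,h^{3/5}p_0)$ in these norms.

By (B5), for small $\ell_*$ the right side of (B4) maps the ball into itself and contracts it by a factor $1/2$. Its fixed point solves the normal equations, so it is our sequence. It depends in a Lipschitz way on $(X,Y,h^{3/5}p_0)$. Since $\ell_K>\ell_*/\sqrt3$, evaluation at $k=K$ gives (9).

*The gain ratio.* By the table, $\|v^k\|_\infty+\|x^k-x^{k-1}\|_\infty^2\le C\ell_k^{-8/5}$. So (5) gives $|\rho-1|\le C\ell_*^{2/5}<1/4$ for small $\ell_*$. The algorithm therefore does follow this sequence. ∎

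## Appendix C: Proof of Lemma 5

*Linear and bilinear forms.* Write $\|\cdot\|_{L^q}$ for moments, and $g_i\in\mathbb R^{N+1}$ for the $i$-th component of $g$. Hoeffding's inequality implies $\|b\cdot\xi_i\|_{L^q}\le CR\sqrt q\,|b|$ for every vector $b$. Hence

$$\|b\cdot g_i\|_{L^q}\le Cs_qh^{-1/2}|b|,\qquad\|g_i^{\rm tr}Ag_{i'}\|_{L^q}\le Cs_q^2h^{-1}|A|_F\quad(i\ne i'),\tag{C1}$$

where $|A|_F$ is the Frobenius norm. For the second bound, condition on $g_{i'}$ and use the first. Then apply Minkowski's inequality in $L^{q/2}$ to $|Ag_{i'}|^2$ and use the first bound on each row. If one factor is a component of $m$, one factor $s_q$ is replaced by $3M$.

*Matrix bounds.* Let $\operatorname{row}(A)$ be the largest Euclidean norm of a row of $A$. By Appendix A, any product of smoothing operators that contains $U_j$ is stochastic with entries at most $3h/\ell_j$. Also $\ell_0$ is a fixed multiple of $h$. Therefore

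$$\operatorname{row}(P_j)\le C\sqrt{h/\ell_j},\qquad\operatorname{row}(\nabla P_j)\le C\ell_j^{-1}\sqrt{h/\ell_j},\qquad|\nabla P_j|_{\rm op}\le\ell_j^{-1}.\tag{C2}$$

The first holds for $j\ge0$ and the others for $j\ge1$. The second uses $\nabla P_j=(\nabla U_j)P_{j-1}$ and the row sums of $\nabla U_j$.

Multiplication on the right by $V$ or $I-V$ preserves (C2). For $I-V$, the bounds also hold with an extra factor $C\beta_j$, where $\beta_j=(\lambda/\ell_j)^{1/20}$. This is trivial if $\ell_j\le\lambda$. Otherwise $V=U(\lambda)$ and $j\ge2$, and we write

$$P_j(I-V)=(U_jP_{j-2})\cdot U_{j-1}(I-V).$$

The first factor obeys (C2). By (A3), the second has operator norm at most $3\lambda^2/\ell_j^2\le3\beta_j$.

*Pointwise moments.* For $k\ge1$, write the $k$-th entry of $Z(m+g)-Z(m+Vg)$ as $(U_k\tilde X^k,U_k\tilde Y^k)$. Since $\tilde X^k=P_{k-1}(I-V)g$,

$$\|\tilde X^k(n)\|_{L^q}\le C\beta_k\ell_k^{-1/2}s_q.\tag{C3}$$

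Let $P_{kj}=U_{k-1}\cdots U_j$, with $P_{kk}=I$. Each component of $\tilde Y^k(n)$ is a sum over $j\le k$ of a bounded number of bilinear forms with matrices

$$A=\ell_j^2\,(P_{j-1}V_1)^{\rm tr}\operatorname{diag}\big(P_{kj}(n,\cdot)\big)\,\nabla P_jV_2,\qquad V_1,V_2\in\{I,V,I-V\}.$$

In each form, one of $V_1,V_2$ equals $I-V$ and acts on a component of $g$. The other acts on a component of $g$ or $m$. The two components are different because $Q_i$ does not depend on $x_i$, so (C1) applies.

For $j<k$,

$$|A|_F\le\ell_j^2\operatorname{row}(P_{kj})\operatorname{row}(P_{j-1}V_1)\,|\nabla P_jV_2|_{\rm op}\le Ch\beta_j\sqrt{\ell_j/\ell_k}.$$

For $j=k$, the matrix is $\ell_k^2$ times the outer product of two rows, and the two row bounds in (C2) give the same estimate. Since $\sum_{j\le k}\beta_j\sqrt{\ell_j/\ell_k}\le C\beta_k$,

$$\|\tilde Y^k(n)\|_{L^q}\le C\beta_ks_q(1+s_q).\tag{C4}$$

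*Maxima.* By (A1), passing from (C3) and (C4) to the moments of $|U_k\tilde X^k|_k$ and $|U_k\tilde Y^k|_k$ costs a factor $C\ell_k^{-1/q}\le C\ell_k^{-1/40}$. For $k=0$ the $Y$-entry vanishes. The same bound holds for the $X$-entry $(I-V)g$, because $|\cdot|_0\le Ch^{-1/q}\|\cdot\|_q$.

After multiplication by the weights in (8), the contribution of step $k$ has $L^q$ norm at most

$$C\lambda^{1/20}\ell_k^{1/40}s_q(1+s_q),$$

since $\tfrac35-\tfrac12-\tfrac1{20}-\tfrac1{40}=\tfrac1{40}$ and the exponent for $Y$ is larger. Summing over $k$ proves (10). ∎

## Appendix D: A cost function with two regular minima

Let $D=4$ and $\bar p>1$, and observe $x_1$. By the proof of Lemma 1, $z\equiv\bar p\mathbf 1$ is locally observable. Put $\alpha=\bar p$ and $\beta=-1-\bar p$. Then $(\alpha,\beta,\alpha,\beta)$ is an equilibrium for $p=\alpha-\beta(\beta-\alpha)$, and it has the same output.

Its linearization acts on the subspaces $\zeta_{j+2}=\zeta_j$ and $\zeta_{j+2}=-\zeta_j$ by

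$$\begin{pmatrix}\alpha&2\beta-\alpha\\2\alpha-\beta&\beta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\beta-1&\alpha\\-\beta&\alpha-1\end{pmatrix}.$$

The first has trace $-1$ and determinant $2(\alpha-\beta)^2$, so its eigenvalues are not real. The second has determinant $2\alpha\beta+2<0$, so its eigenvalues are real and of opposite signs. The upper right entries are nonzero, so every eigenvector has $\zeta_1\ne0$. The constant response to $\vartheta=1$ has $\zeta_1=-1/(2(\alpha-\beta))\ne0$.

These five modes have distinct exponents and all appear in the output. The second equilibrium is thus locally observable too, and Lemma 3 gives two distinct regular minima. Both persist for all true initial states near $\bar p\mathbf 1$, since the change in the data can be absorbed into $\nu$.
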